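\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Bel}{\mathrm{Bel}}
\newcommand{\Bers}{\mathrm{Bers}}
\newcommand{\short}{\mathrm{short}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Teich}{\operatorname{Teich}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{copytheo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Degeneration of infinite-type Riemann surfaces]{A short proof of Matsuda's degeneration theorem for infinite-type Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex structure of a Riemann surface of infinite type can degenerate while its topology stays the same. Matsuda proved that, under two conditions on closed geodesics, the Bers boundary contains an infinite-dimensional complex manifold of such degenerations. We give a short proof which does not use McMullen's estimate for deformations of the thin part. We stretch one cylinder at a time, and for one cylinder the necessary bound follows from the theorems of Cauchy and Koebe. The manifold obtained is an embedded ball of $\ell^\infty$.
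\end{abstract}

\maketitle

\section{Introduction}

Let $R=\mathbb D/\Gamma$ be a hyperbolic Riemann surface. The Bers embedding realizes the Teichm\"uller space $\Teich(R)$ as a bounded domain in a Banach space $B(\Gamma)$ of quadratic differentials, and each point of the boundary $\partial_{\Bers}\Teich(R)$ determines a Kleinian group. If $R$ is of analytically finite type, then by Bers \cite{B} and Maskit \cite{Mas} every boundary group is a cusp or is totally degenerate. Thus the topology of the action changes at the boundary.

Matsuda \cite{Mat1} showed that surfaces of infinite type behave differently. He found boundary groups which are conjugate to $\Gamma$ by a David homeomorphism of the sphere, and named them David--Fuchsian b-groups. The purpose of this paper is to give a simpler proof of his main theorem \cite[Theorem 5.1]{Mat1}, in the following slightly more precise form. Here $\short(R)$ denotes the infimum of the lengths of the simple closed geodesics of $R$.

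\begin{copytheo}[Theorem \ref{main}]
Let $R=\mathbb D/\Gamma$ be of analytically infinite type. Suppose that $\short(R)>0$ and that $R$ has infinitely many pairwise non-homotopic closed geodesics of bounded length. Then there is a holomorphic embedding $F$ of the unit ball $D$ of $\ell^\infty$ onto a complex submanifold of $B(\Gamma)$ which lies in $\partial_{\Bers}\Teich(R)$ and consists of David--Fuchsian b-groups. In particular, every tangent space of $F(D)$ is infinite-dimensional.
\end{copytheo}

As in \cite{Mat1}, we stretch a sequence of cylinders by factors tending to infinity. The difficulty is to approximate the result by points of $\Teich(R)$ in the norm of $B(\Gamma)$. Matsuda does this by moving infinitely many cylinders at once and applying the main estimate of McMullen's paper \emph{Cusps are dense} \cite[Theorem 1.2]{McM1}. We use two elementary facts instead. First, the Bers embedding is uniformly Lipschitz along the stretch of a single cylinder, all the way to the infinite stretch. Second, a deformation of bounded dilatation has little effect far from its support. If the cylinders are far apart, then at each point of $R$ the first fact is needed for at most one cylinder, and the second takes care of all the others. The second fact also gives the embedding of $D$, with no computation of derivatives at boundary points.

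Section \ref{pre} collects the standard results that we use. Section \ref{cyl} proves the two facts above. Section \ref{con} constructs the boundary groups, and Section \ref{fam} constructs the family. Section \ref{comp} compares the argument with earlier work and records the origin of its ingredients.

\section{Preliminaries}\label{pre}

\subsection{Teichm\"uller theory and Kleinian groups}

We use the disk model, with $\mathbb D^*=\hat{\mathbb C}\setminus\overline{\mathbb D}$. Hyperbolic metrics have curvature $-1$, and $m$ is Lebesgue measure. The preimage in $\mathbb D$ of a set $E\subset R$ is denoted by $\tilde E$.

For a $\Gamma$-invariant holomorphic quadratic differential $\varphi$ on $\mathbb D^*$ and a point $p\in R$, put
\[
|\varphi|_p=(|z|^2-1)^2|\varphi(z)|,\qquad\text{where $1/\bar z$ lies over $p$},
\]
taking the limit if $z=\infty$. The space $B(\Gamma)$ consists of those $\varphi$ for which $\|\varphi\|=\sup_p|\varphi|_p$ is finite. It is infinite-dimensional when $R$ is of analytically infinite type.

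Let $L^\infty(\Gamma)$ be the space of bounded $\Gamma$-invariant Beltrami differentials on $\mathbb D$, and let $\Bel(\Gamma)$ be its open unit ball. We extend these differentials by $0$ outside $\mathbb D$, and also regard them as differentials on $R$. For $\mu\in\Bel(\Gamma)$, let $f_\mu$ be the \emph{principal solution} of $f_{\bar z}=\mu f_z$, that is, the homeomorphic solution in $W^{1,2}_{\loc}(\mathbb C)$ with $f_\mu(z)=z+O(1/z)$ at infinity. Let $\mathcal B(\mu)=S(f_\mu|_{\mathbb D^*})$ be its Schwarzian derivative. We identify $\Teich(R)$ with $\mathcal B(\Bel(\Gamma))\subset B(\Gamma)$, and $\partial_{\Bers}\Teich(R)$ is the boundary of this set. We use the following classical facts.

\begin{itemize}
\item[(a)] (Bers; see \cite[Theorem 6.11]{IT}.) The map $\mathcal B:\Bel(\Gamma)\to B(\Gamma)$ is holomorphic, and with $f=f_\mu$,
\begin{equation}\label{der}
d_\mu\mathcal B[\nu](z)=-\frac6\pi\int_{\mathbb D}\frac{f'(z)^2f_w(w)^2}{(f(w)-f(z))^4}\,\nu(w)\,dm(w).
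\end{equation}
\item[(b)] (Bojarski; see \cite[Chapter V]{Ahl}.) For each $k<1$ there is $q>2$ such that the functions $(f_\mu)_w$ with $\|\mu\|_\infty\le k$ are bounded in $L^q(\mathbb D)$ by a constant depending only on $k$.
\item[(c)] (Ahlfors--Weill; see \cite[Chapter VI]{Ahl}.) There is a complex linear map $\sigma:B(\Gamma)\to L^\infty(\Gamma)$ with $\|\sigma\psi\|_\infty=\|\psi\|/2$, such that $\mathcal B(\sigma\psi)=\psi$ whenever $\|\psi\|<2$.
\item[(d)] (Wolpert \cite[Lemma 3.1]{W}.) A $K$-quasiconformal homeomorphism between hyperbolic surfaces changes the geodesic length of a free homotopy class by a factor between $1/K$ and $K$.
\end{itemize}

The next lemma is also well known; see \cite{NS}.

\begin{lem}\label{mean}
If $\short(R)>0$, there is a constant $C_0$ such that
\[
\|\varphi\|\le C_0\int_{\mathbb D^*/\Gamma}|\varphi|\,dm\qquad(\varphi\in B(\Gamma)).
\]
\end{lem}

\begin{proof}
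Outside the standard cusp neighborhoods the injectivity radius is bounded below, so there the mean value inequality on an embedded disk bounds $|\varphi|_p$. In a cusp neighborhood $0<|u|\le e^{-2\pi}$ of $\mathbb D^*/\Gamma$ we have $|\varphi|_p=4|u|(\log|u|)^2\,|u\varphi(u)|$. Here $|u|(\log|u|)^2$ increases with $|u|$, and $u\varphi(u)$ is holomorphic at $0$. Hence the maximum is attained on the boundary circle.
\end{proof}

\subsection{David maps}

Let $\mu$ be a measurable function which vanishes outside $\mathbb D$ and satisfies $|\mu|<1$ a.e. Put $K_\mu=(1+|\mu|)/(1-|\mu|)$.

\begin{de}[\cite{D}, {\cite[Section 2]{Mat1}}]
The function $\mu$ satisfies the \emph{David condition} if there are $c,\alpha>0$ such that $m\{|\mu|>1-\varepsilon\}\le ce^{-\alpha/\varepsilon}$ for all small $\varepsilon>0$. A point $\varphi\in\partial_{\Bers}\Teich(R)$, or its monodromy group, is a \emph{David--Fuchsian b-group} if $\varphi=S(f|_{\mathbb D^*})$ for a homeomorphism $f$ of $\hat{\mathbb C}$ which solves the Beltrami equation with such a coefficient.
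\end{de}

By Chebyshev's inequality, the David condition follows from
\begin{equation}\label{exp}
\int_{\mathbb D}e^{3K_\mu}\,dm<\infty .
\end{equation}
We use David's existence theorem in the following form, where $T$ is the Beurling transform, an isometry of $L^2(\mathbb C)$.

\begin{theo}[{\cite{D}; see \cite[Theorem 3.1 and Section 4]{AGRS}}]\label{david}
Under \eqref{exp} there is a unique principal solution $f_\mu\in W^{1,2}_{\loc}(\mathbb C)$. Moreover, with an absolute constant $c$,
\[
(f_\mu)_{\bar z}=\sum_{l\ge0}(\mu T)^l\mu,\qquad
\|(\mu T)^l\mu\|_{L^2}^2\le c\,(l+1)^{-5/2}\int_{\mathbb D}e^{3K_\mu}\,dm .
\]
\end{theo}

We note two consequences, for $\mu$ satisfying \eqref{exp}.

\begin{itemize}
\item[(e)] \emph{If $\mu$ is $\Gamma$-invariant, then $f_\mu gf_\mu^{-1}$ is a M\"obius transformation for each $g\in\Gamma$.} Indeed, $M\circ f_\mu\circ g$ is a principal solution for a suitable M\"obius transformation $M$, so it equals $f_\mu$.
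\item[(f)] \emph{If $\mu_j\to\mu$ a.e.\ and $|\mu_j|\le|\mu|$, then $S(f_{\mu_j})\to S(f_\mu)$ pointwise on $\mathbb D^*$.} Indeed, each term of the series converges in $L^2$ by dominated convergence, and the tails are uniformly small. So $(f_{\mu_j})_{\bar z}\to(f_\mu)_{\bar z}$ in $L^2(\mathbb D)$. Taking Cauchy transforms, $f_{\mu_j}-f_\mu\to0$ locally uniformly on $\mathbb D^*$.
\end{itemize}

\section{Deformation of a single cylinder}\label{cyl}

\subsection{The stretch deformation}

Put $\St(H)=\{\zeta\in\mathbb C\mid|\IM\zeta|<H\}$. By an \emph{$H$-cylinder} we mean a relatively compact open set $A\subset R$, together with a conformal isomorphism $\St(H)/\mathbb Z\to A$, whose core curve is homotopic to a simple closed geodesic. The isomorphism lifts to a univalent map $\eta:\St(H)\to\mathbb D$ with $\eta(\zeta+1)=g_A(\eta(\zeta))$, where $g_A\in\Gamma$ is hyperbolic. Let $\beta_A\in L^\infty(\Gamma)$ be $-d\bar\zeta/d\zeta$ on $A$ and $0$ elsewhere.

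Suppose that $\mu=s\beta_A$ on $A$, where $0\le s<1$, and put $t=(1+s)/(1-s)$. The map $x+iy\mapsto x+ity$ has Beltrami coefficient $-s$. Therefore
\begin{equation}\label{h}
f_\mu(\eta(x+iy))=h(x+ity),\qquad h(\zeta+1)=f_\mu g_Af_\mu^{-1}(h(\zeta)),
\end{equation}
for a univalent holomorphic map $h:\St(tH)\to f_\mu(\mathbb D)$. This also holds for the solutions in Theorem \ref{david}, since they are quasiconformal on $\tilde A$.

The point of the next estimate is that it depends neither on $s$ nor on the values of $\mu$ outside $A$.

\begin{prop}\label{lip}
Suppose that $\short(R)>0$. Let $A$ be an $H$-cylinder, and let $\mu\in\Bel(\Gamma)$ equal $s\beta_A$ on $A$, where $0\le s<1$. Then
\[
\|d_\mu\mathcal B[\beta_A]\|\le C:=192\,C_0/H .
\]
\end{prop}

\begin{proof}
Let $f=f_\mu$, and let $t$ and $h$ be as above. For $z\in\mathbb D^*$ and $\zeta\in\St(tH)$, put
\[
\Theta(z,\zeta)=\sum_{g\in\Gamma}\frac{(f\circ g)'(z)^2\,h'(\zeta)^2}{(h(\zeta)-f(gz))^4}.
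\]
By Koebe's one-quarter theorem, the disk with center $h(\zeta)$ and radius
\[
\delta=\tfrac14|h'(\zeta)|\,(tH-|\IM\zeta|)
\]
lies in the image of $h$, so it misses $f(\mathbb D^*)$. Take absolute values term by term, integrate over $z\in\mathbb D^*/\Gamma$, and substitute $u=f(gz)$. This gives
\begin{equation}\label{koebe}
\begin{split}
\int_{\mathbb D^*/\Gamma}|\Theta(z,\zeta)|\,dm(z)
&\le\int_{f(\mathbb D^*)}\frac{|h'(\zeta)|^2}{|h(\zeta)-u|^4}\,dm(u)\\
&\le\frac{\pi|h'(\zeta)|^2}{\delta^2}=\frac{16\pi}{(tH-|\IM\zeta|)^2}.
\end{split}
\end{equation}
The same computation shows that the series converges absolutely in $L^1_{\loc}$ in the variables $(z,\zeta)$. Its terms are holomorphic, so it converges absolutely and locally uniformly. The form $du^2\,dv^2/(u-v)^4$ is M\"obius invariant, so by \eqref{h} the substitution $\zeta\mapsto\zeta+1$ only replaces $g$ by $g_A^{-1}g$. Thus $\Theta$ is holomorphic and of period $1$ in $\zeta$. By Cauchy's theorem, $\int_0^1\Theta(z,x+iy)\,dx$ does not depend on $y$.

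The $\Gamma$-translates of $\eta([0,1)\times(-H,H))$ partition $\tilde A$. Split the integral \eqref{der} accordingly, and move each piece back to the rectangle, using M\"obius invariance again. Since $(f\circ\eta)_\zeta=\frac{1+t}2h'(x+ity)$, we obtain
\begin{align*}
d_\mu\mathcal B[\beta_A](z)
&=\frac6\pi\Bigl(\frac{1+t}2\Bigr)^2\int_{-H}^H\int_0^1\Theta(z,x+ity)\,dx\,dy\\
&=\frac{3H(1+t)^2}{\pi}\int_0^1\Theta(z,x)\,dx .
\end{align*}
Now apply \eqref{koebe} on the real axis. As $t\ge1$,
\[
\int_{\mathbb D^*/\Gamma}|d_\mu\mathcal B[\beta_A]|\,dm\le\frac{48(1+t)^2}{t^2H}\le\frac{192}H .
\]
Lemma \ref{mean} completes the proof.
\end{proof}

\subsection{The effect of a distant deformation}

\begin{lem}\label{far}
For $k<1$ and $\varepsilon>0$ there is $r=r(k,\varepsilon)>0$ with the following property. If $\mu,\nu\in\Bel(\Gamma)$ have norm at most $k$ and agree on the ball of radius $r$ about $p\in R$, then $|\mathcal B(\mu)-\mathcal B(\nu)|_p\le\varepsilon$.
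\end{lem}

\begin{proof}
Conjugating by an automorphism of $\mathbb D$, we may assume that $0$ lies over $p$. Then $\mu-\nu$ vanishes outside $E=\{\tanh(r/2)\le|w|<1\}$. Let $\lambda$ lie on the segment from $\nu$ to $\mu$. Letting $z\to\infty$ in \eqref{der}, and using (b) and H\"older's inequality, we get
\[
|d_\lambda\mathcal B[\mu-\nu]|_p\le\frac{12}\pi\int_E|(f_\lambda)_w|^2\,dm\le c(k)\,m(E)^{1-2/q}.
\]
This is at most $\varepsilon$ for large $r$. Integrate along the segment.
\end{proof}

\section{Construction of David--Fuchsian b-groups}\label{con}

From now on $R$ satisfies the hypotheses of the theorem in the introduction.

\subsection{Choice of the cylinders}\label{choice}

\begin{lem}\label{exist}
There is $H>0$ such that the complement of every compact subset of $R$ contains an $H$-cylinder.
\end{lem}

\begin{proof}
Since $\Gamma$ is discrete, a compact set meets only finitely many closed geodesics of length at most a given $L$. So the given geodesics $\gamma_n$, of length at most $L$, leave every compact set. If they are simple, the collar lemma \cite[Theorem 3.8.3]{H} gives them embedded collars of a fixed width. The moduli of these collars are bounded below, and we take subcylinders of a common modulus $2H$.

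The general case reduces to this one. A thin regular neighborhood of $\gamma_n$ is bounded by finitely many simple closed curves of length at most $2L+1$. If each of them bounded a disk or a punctured disk, then $R$ would be of analytically finite type. So one of them, $c_n$, is homotopic to a simple closed geodesic of length at most $2L+1$. Curves of bounded length homotopic to a fixed closed geodesic stay in a compact set, whereas the $c_n$ leave every compact set. Hence infinitely many distinct simple geodesics arise.
\end{proof}

Fix this $H$, and put
\[
k_n=\frac n{n+1}\quad(n\ge0),\qquad
\varepsilon_n=2^{-n-4},\quad r_n=r(k_n,\varepsilon_n)\quad(n\ge1).
\]
These numbers do not depend on any choice of cylinders. We call a sequence $(A_n)_{n\ge1}$ of $H$-cylinders \emph{sparse} if
\begin{itemize}
\item[(i)] the compact sets $X_n=\{p\in R\mid d(p,A_n)\le r_n\}$ are pairwise disjoint, and
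\item[(ii)] $m(\tilde A_n)\le e^{-7n}$ for every $n$.
\end{itemize}
Such a sequence can be chosen inductively by Lemma \ref{exist}. Indeed, if $A_n$ lies outside a sufficiently large compact set, then $X_n$ misses any prescribed compact set, and $\tilde A_n$ lies in an arbitrarily thin annulus $\{\rho<|w|<1\}$.

Let $(A_n)$ be sparse and write $\beta_n=\beta_{A_n}$. Let $\tau\in L^\infty(\Gamma)$ vanish on every $A_n$ and satisfy $\|\tau\|_\infty\le1/2$. Put
\[
\mu=\tau+\sum_{n\ge1}k_n\beta_n .
\]
Then $K_\mu=2n+1$ on $\tilde A_n$ and $K_\mu\le3$ off these sets, so (ii) implies \eqref{exp}. Thus $\mu$ satisfies the David condition, and Theorem \ref{david} provides the homeomorphism $f_\mu$. We define
\[
P(\tau)=S(f_\mu|_{\mathbb D^*}).
\]

\subsection{$P(\tau)$ is not an interior point}\label{notint}

Put $\Omega=f_\mu(\mathbb D)$ and $G=f_\mu\Gamma f_\mu^{-1}$. By (e), $G$ is a group of M\"obius transformations. The segment $[0,1]$ has hyperbolic length $\pi/(2tH)$ in $\St(tH)$. So by \eqref{h} and the Schwarz lemma, the element $f_\mu g_{A_n}f_\mu^{-1}$ is represented on $\Omega/G$ by a closed curve of length at most
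\[
\frac{\pi}{2(2n+1)H}.
\]
Suppose that $P(\tau)=\mathcal B(\nu)$ with $\nu\in\Bel(\Gamma)$. Then $f_\nu=f_\mu$ on $\mathbb D^*$, because the Schwarzian derivatives and the normalizations agree. Hence $f_\nu(\mathbb D)=\Omega$, and $f_\nu gf_\nu^{-1}=f_\mu gf_\mu^{-1}$ for all $g\in\Gamma$. Thus $f_\nu$ induces a $K$-quasiconformal map $R\to\Omega/G$ for some $K$. By (d), each of the curves above has length at least $\short(R)/K$, which is impossible for large $n$. Therefore $P(\tau)\notin\Teich(R)$.

\subsection{$P(\tau)$ lies in the Bers boundary}

For $N\ge0$, consider the truncation
\[
\mu_N=\tau+\sum_{n\ge1}\min(k_n,k_N)\,\beta_n\in\Bel(\Gamma).
\]
Note that $\mu_0=\tau$.

\begin{prop}\label{conv}
Let $X=\bigcup_nX_n$, with characteristic function $\chi_X$. For all $N\ge0$ and $p\in R$,
\begin{equation}\label{key}
|P(\tau)-\mathcal B(\mu_N)|_p\le2^{-N-4}+\frac{C}{N+1}\,\chi_X(p).
\end{equation}
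\end{prop}

\begin{proof}
We pass from $\mu_N$ to $\mu$ one cylinder at a time. For $j\ge N$, put
\[
\nu_j=\tau+\sum_{n\le j}k_n\beta_n+k_N\sum_{n>j}\beta_n ,
\]
so that $\nu_N=\mu_N$. For $j>N$, the coefficients $\nu_{j-1}$ and $\nu_j$ have norm at most $k_j$, and they differ by $(k_j-k_N)\beta_j$. Proposition \ref{lip}, integrated along the segment between them, and Lemma \ref{far} give
\[
|\mathcal B(\nu_j)-\mathcal B(\nu_{j-1})|_p\le
\begin{cases}
C(k_j-k_N)\le C/(N+1)&\text{if }p\in X_j,\\
\varepsilon_j&\text{if }p\notin X_j.
\end{cases}
\]
By (i), the first case occurs for at most one $j$. Since $\nu_j\to\mu$ pointwise and $|\nu_j|\le|\mu|$, (f) shows that $\mathcal B(\nu_j)\to P(\tau)$ pointwise. Summing over $j>N$ gives \eqref{key}.
\end{proof}

In particular, $P(\tau)\in B(\Gamma)$, and $\mathcal B(\mu_N)\to P(\tau)$ in norm, uniformly in $\tau$. Together with Subsection \ref{notint}, this proves the following.

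\begin{theo}\label{point}
For every sparse sequence and every $\tau$ as above, $P(\tau)$ belongs to $\partial_{\Bers}\Teich(R)$ and is a David--Fuchsian b-group.
\end{theo}

\section{A holomorphic family of David--Fuchsian b-groups}\label{fam}

\begin{theo}\label{main}
Let $R=\mathbb D/\Gamma$ be of analytically infinite type. Suppose that $\short(R)>0$ and that $R$ has infinitely many pairwise non-homotopic closed geodesics of bounded length. Then there is a holomorphic embedding $F$ of the unit ball $D$ of $\ell^\infty$ onto a complex submanifold of $B(\Gamma)$ which lies in $\partial_{\Bers}\Teich(R)$ and consists of David--Fuchsian b-groups. In particular, every tangent space of $F(D)$ is infinite-dimensional.
\end{theo}

\begin{proof}
For every compact $Z\subset R$ there are $p\notin Z$ and $\psi\in B(\Gamma)$ with $\|\psi\|=1$ and $|\psi|_p>1/2$. Otherwise every element of $B(\Gamma)$ would attain its norm on $Z$. Montel's theorem would then make the closed unit ball of $B(\Gamma)$ compact, although $B(\Gamma)$ is infinite-dimensional.

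We can therefore choose, alternately, cylinders $A_n$ as in Subsection \ref{choice} and pairs $(p_n,\psi_n)$, so that the following hold:
\begin{itemize}
\item the sequence $(A_n)$ is sparse;
\item $\|\psi_n\|=1$ and $|\psi_n|_{p_n}>1/2$;
\item the closed balls $Y_n$ of radius $r_1$ about $p_n$ are disjoint from each other and from $X$.
\end{itemize}
For $a=(a_n)\in D$, define
\[
\tau_a=\sum_{n\ge1}a_n\,\chi_{Y_n}\,\sigma\psi_n,\qquad \Phi(a)=P(\tau_a).
\]
By (c), $\|\tau_a\|_\infty\le1/2$. So $\Phi(a)$ is a David--Fuchsian b-group in the Bers boundary, by Theorem \ref{point}. For each $N$ the truncation $\mu_N$ is a continuous complex affine function of $a$. By \eqref{key}, $\Phi$ is a uniform limit of holomorphic maps, and so it is holomorphic.

Next we recover $a$ from the values of $\Phi(a)$ at the points $p_n$. On $Y_n$ the coefficient $\tau_a$ agrees with $\sigma(a_n\psi_n)$. Both have norm at most $k_1=1/2$, and $\mathcal B(\sigma(a_n\psi_n))=a_n\psi_n$. Hence \eqref{key} with $N=0$ and Lemma \ref{far} give
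\[
|\Phi(a)-a_n\psi_n|_{p_n}
\le|P(\tau_a)-\mathcal B(\tau_a)|_{p_n}+|\mathcal B(\tau_a)-a_n\psi_n|_{p_n}
\le\frac1{16}+\frac1{32}<\frac18 .
\]
Choose $z_n\in\mathbb D^*$ with $1/\bar z_n$ over $p_n$, and define
\[
\Lambda:B(\Gamma)\to\ell^\infty,\qquad \Lambda\varphi=\bigl((\varphi/\psi_n)(z_n)\bigr)_{n\ge1}.
\]
The $n$-th coordinate of $\Lambda\varphi$ has modulus at most $2|\varphi|_{p_n}$. So $\Lambda$ is a bounded linear map, and
\[
\|\Lambda\Phi(a)-a\|_\infty\le\tfrac14\qquad(a\in D).
\]
By Cauchy's estimate, the derivative of $\Lambda\Phi-\id$ has norm at most $1/2$ on the convex set $\frac12D$. Thus $\Lambda\Phi$ is injective there and has invertible derivative, so it maps $\frac12D$ biholomorphically onto an open set $V\subset\ell^\infty$.

It follows that $\Phi\circ(\Lambda\Phi)^{-1}:V\to B(\Gamma)$ is a holomorphic section of $\Lambda$. Its derivative at one point splits $B(\Gamma)$ as $\ell^\infty\oplus\ker\Lambda$, and in this splitting $\Phi(\frac12D)$ is the graph of a holomorphic map $V\to\ker\Lambda$. Therefore $F(a)=\Phi(a/2)$ is the required embedding.
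\end{proof}

\section{Comparison with previous studies}\label{comp}

The theorem and the plan of the construction are due to Matsuda \cite{Mat1}. From that paper we have taken the ideas of stretching collars by unbounded factors, of passing to a subsequence to obtain the David condition, of excluding interior points by Wolpert's inequality, and of varying the complex structure off the collars. An earlier assertion of Tanigawa \cite{Th} on one-dimensional families, and a difficulty in its proof, are discussed in \cite[Section 6]{Mat1}. We know of no proof of the theorem other than the one in \cite{Mat1}. The present proof differs from it in two main places.

The first is convergence in norm. In \cite{Mat1} this rests on McMullen's bound $O((L\log1/L)^2)$ for the derivative of the Bers embedding in unit directions supported where the injectivity radius is less than $L$ \cite[Theorem 1.2]{McM1}, carried over to surfaces of infinite type. To apply it, one first makes the geodesics short, and then follows the injectivity radius through an iterated stretch. All of this is replaced here by Proposition \ref{lip}, Lemma \ref{far} and the sum in Proposition \ref{conv}. We do not recover McMullen's theorem, since Proposition \ref{lip} concerns only one direction on one cylinder. The freedom to place the cylinders far apart is what makes that case sufficient.

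The second is the dimension of the family. In \cite{Mat1} it is found by differentiating at a David coefficient, dualizing, and proving an inequality for holomorphic functions on annuli. Here the estimate \eqref{key} is used once more, and it yields an embedded submanifold directly.

The individual tools are not new. Bounding the kernel $|u-v|^{-4}$ by Koebe's theorem is classical; see Bers \cite{B2}, and also \cite[Section 2]{Mat2}. Takhtajan--Teo \cite{TT} and Bridgeman--Tee \cite{BT} obtain Lipschitz bounds for the Bers embedding from the same kernel, for the Weil--Petersson and Teichm\"uller metrics. Viewing the series $\Theta$ as a quadratic differential in each of its variables is the idea behind quasifuchsian reciprocity \cite{McM2}. It is also classical that the stretch of a cylinder pairs only with the constant Fourier coefficient of a quadratic differential. Lemma \ref{far} is a variant of the decay estimates of asymptotic Teichm\"uller theory; compare \cite[Theorem 4.1]{WM} and \cite[Section 4]{Mat2}. Finally, the choice of the $A_n$ and $\psi_n$ is an instance of the gliding hump method of functional analysis.

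\end{document}
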